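# THE SYMPLECTIC SZPIRO CONSTANT EXCEEDS SIX TIMES THE FIBER GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the Braungardt–Kotschick bound for the number of critical points in a semistable symplectic Lefschetz pencil, and disprove its natural extension to bases of large genus. We also lower the known upper bound for the stable commutator length of a nonseparating Dehn twist, by a factor which tends to $31/10$ with the genus.

## 1. Introduction

Consider a semistable fibration with fiber genus $h$ and base genus $g$, having $k$ critical points in $D\geq 1$ singular fibers. For algebraic families of elliptic curves, Szpiro [15] proved $k\leq 6(2g-2+D)$. Beauville [3] obtained $k\leq(4h+2)(2g-2+D)$ for algebraic families of any fiber genus.

The first symplectic analogs concerned pencils, meaning fibrations over the sphere. They are due to Amorós et al. [1] in genus one, and to Bogomolov et al. [5] for certain hyperelliptic pencils. Braungardt and Kotschick [6] treated all semistable symplectic Lefschetz fibrations. They proved $k\leq 6h(D-1)$ for pencils, and
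$$k\leq(9h-3)(2g-2)+6hD\qquad\text{for }g\geq 1.\tag{1}$$

These results suggest a common strengthening which has the shape of Beauville's inequality and the constant of the pencil case:
$$k\leq 6h(2g-2+D).\tag{2}$$
In this paper we decide whether (2) holds. It does hold for $g\leq 1$, and for pencils we obtain the stronger bound $k\leq 6h(D-2)-4(h-1)$. Our main result is that (2) is false in general. For every $h\geq 19$, the best constant that can replace $6h$ is at least
$$\tfrac{31}{5}(h-1),$$
and this exceeds $6h$ once $h\geq 32$. See Theorem 9 and Corollary 11. We do not determine the best constant, and we do not lower the leading coefficients in (1).

The coefficient of $2g-2$ in such an inequality is tied to the stable commutator length of Dehn twists. Endo and Kotschick [9] and Korkmaz [12] bounded this length below by $1/(18h-6)$. For a nonseparating twist, Kotschick [13] showed that it is $O(1/h)$, and Calegari, Monden and Sato [8] gave the upper bound $1/(4h+6+2/h)$. We improve this to $5/(62(h-1))$ for $h\geq19$.

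Section 2 contains the upper bounds. In Section 3 we write the boundary twist of a torus with two or four holes as a product of three square roots of multitwists. In Section 4 we arrange many such tori in a ring and use all their relations at the same time. The idea of working on many disjoint subsurfaces at once goes back to [13], and a relation along a chain of tori appears in [8]. The gain over $6h$ comes from the two factorizations in Section 3, whose separating twists can be made to cancel.

## 2. Semistable symplectic Lefschetz fibrations

We use the conventions of [6, 10]. Throughout, $f\colon X\to B$ is a semistable, equivalently relatively minimal, symplectic Lefschetz fibration with at least one critical point. The letters $g,h,k,D$ have the meaning above, and $N$ is the total number of components of singular fibers.

Mapping classes are composed as maps, and $t_x$ is the right-handed Dehn twist about $x$. A *positive multitwist* is a nonempty product of such twists about pairwise disjoint essential curves, with parallel curves allowed. Its *length* is the number of factors.

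**Lemma 1.** *Let $\tau_1,\dots,\tau_D$ be positive multitwists of total length $k$ on a closed surface of genus $h\geq2$. If $\tau_1\cdots\tau_D$ is a product of $g$ commutators, then there is a semistable symplectic Lefschetz fibration of base genus $g$ with $k$ critical points and $D$ singular fibers, whose local monodromies are the $\tau_i$.*

*Proof.* Each $\tau_i$ is the monodromy of a Lefschetz fibration over a disk with one singular fiber, obtained by pinching the curves of $\tau_i$. The relation gives a surface bundle over a surface of genus $g$ with $D$ holes, to which we glue these fibrations. The result is relatively minimal because the vanishing cycles are essential. It is symplectic by Gompf's theorem [10]. □

Let $K$ be the canonical class of $X$, and let $K_f=K-f^*K_B$. Then
$$K_f^2=K^2-8(g-1)(h-1).$$
The next statement is a form of the Milnor–Wood inequality for the homological monodromy. We derive it from the estimates in [6].

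**Proposition 2.** *Every semistable symplectic Lefschetz fibration satisfies*
$$k+K_f^2\leq 6h(2g-2+D).\tag{3}$$

*Proof.* By [6, Lemma 1 and Propositions 5 and 6],
$$K^2=20(g-1)(h-1)+5k-6+6b_1(X)-6b_2^-(X),$$
$$b_2^-(X)\geq 1+N-D\geq 1+k-hD.$$
Since $b_1(X)\leq 2g+2h$, these give
$$k+K_f^2\leq 6h(2g-2+D)+12h.\tag{4}$$

A positive multitwist is never the identity, so $(g,D)\neq(0,1)$. Hence $B$ has connected covers of arbitrarily large degree $m$ which are branched at most over the critical values. Pull back the fibration to such a cover and resolve the singularities by chains of $(-2)$-spheres. This gives a semistable fibration $f'\colon X'\to B'$, for which both $k$ and $2g-2+D$ are multiplied by $m$.

Away from the exceptional chains, $K_{f'}$ agrees with the pullback of $K_f$, as both are given by the vertical cotangent bundle. Both classes vanish on the exceptional spheres. These spheres span a negative definite subspace, so the classes agree rationally. Thus $K_{f'}^2=mK_f^2$. Applying (4) to $f'$, dividing by $m$ and letting $m\to\infty$ proves (3). □

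**Corollary 3.** *Inequality (2) holds for $g\leq1$. For $g=0$ one has*
$$k\leq 6h(D-2)-4(h-1).\tag{5}$$

*Proof.* For $g=1$, inequality (2) is the same as (1). For a nontrivial relatively minimal pencil, Stipsicz [14] proved $K^2\geq4(1-h)$; see also [6, Section 4]. This says $K_f^2\geq4(h-1)$, so (5) follows from (3). □

The right-hand side of (5) is smaller by $10h-4$ than the bound in [6, Theorem 15]. For $h=1$ it is Szpiro's bound $6(D-2)$.

## 3. Three relations on tori with holes

Let $P_n$ be a torus with $n$ boundary components. Mapping classes of $P_n$ fix the boundary pointwise. We obtain our relations by lifting braids, as in Birman and Hilden [4].

Take a disk with marked points $1,2,\dots$ on a line, and let $a,b,c,d$ be the first four standard generators of its braid group. For an interval $I$ of marked points, let $T_I$ be the twist about the round curve enclosing $I$. We use the standard formulas
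$$
\begin{aligned}
T_{12}&=a^2, & T_{123}T_{12}^{-1}&=ba^2b,\\
T_{1234}T_{123}^{-1}&=cba^2bc, & T_{12345}T_{1234}^{-1}&=dcba^2bcd,
\end{aligned}\tag{6}
$$
together with those obtained by shifting or reversing the order of the points. The four elements in (6) commute.

For a disk or a planar annulus with marked points, consider the double cover branched at these points. In the annular case we take the cover which is trivial over the inner boundary. A mapping class has a unique lift that is the identity over the outer boundary, and lifting respects products. Twists lift as follows.

- If $x$ encloses an even number of marked points, its preimage has two components, and $t_x$ lifts to the product of the twists about them. They are nonseparating if there are marked points on both sides of $x$.
- If $x$ encloses an odd number of marked points, its preimage is connected. Away from a collar, the lift of $t_x$ is the identity over the outside of $x$ and the covering involution over the inside. Its square is the twist about the preimage of $x$.

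**Lemma 4.** *There are nonseparating curves $x_1,x_2,x_3$ in $P_1$ and a mapping class $\zeta$, commuting with the $t_{x_i}$, such that $\zeta^2$ is the boundary twist and*
$$t_{x_1}^{-2}\,t_{x_2}^{-2}\,t_{x_3}^{-2}=\zeta^{-1}.$$

*Proof.* By (6), the central element $T_{123}$ of the braid group on three strands equals $a^2\cdot(ba^2b^{-1})\cdot b^2$. Invert this identity, lift it, and let $\zeta$ be the lift of $T_{123}$. □

**Lemma 5.** *The product of the two boundary twists of $P_2$ can be written as $u_1u_2u_3$, where*
$$u_i^2=t_{s_i}t_{x_i}^{-4}.$$
*Here $s_i$ bounds a one-holed torus, and $x_i$ is a nonseparating curve in that torus.*

*Proof.* We claim that in the braid group on four strands
$$T_{1234}=(ba^2b)\cdot\big(c\,ab^2a\,c^{-1}\big)\cdot(cb^2c).\tag{7}$$
Since $ab^2a\,b^2=T_{123}=a^2\,ba^2b$, the product of the last two factors is
$$c\,T_{123}\,c=a^2\cdot cba^2bc,$$
and (7) follows from (6).

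Each of the three factors is conjugate to $T_{123}T_{12}^{-1}$. In the double cover $P_2$, a disk containing three marked points lifts to a one-holed torus, and a disk containing two lifts to a nonseparating annulus. The lifts of the three factors are therefore as required. □

**Lemma 6.** *Let $e,e',o,o'$ be the boundary curves of $P_4$. Then $t_et_{e'}t_ot_{o'}=v_1v_2v_3$, where*
$$v_i^2=t_{y_i}t_{y_i'}\,t_{x_i}^{-2}t_{x_i'}^{-2}\quad(i=1,2),\qquad v_3^2=t_s\,t_{x_3}^{-4}.$$
*The curves in each of these three expressions are pairwise disjoint. The curves $x_i$ and $x_i'$ are nonseparating, and $s$ bounds a one-holed torus. Each $y_i$ bounds a pair of pants together with $e,e'$, and each $y_i'$ bounds a pair of pants together with $o,o'$.*

*Proof.* In the braid group on five strands, put
$$
\begin{aligned}
\alpha&=T_{12}\,T_{123}^{-1}\,T_{1234},\\
\beta&=(ba)\,T_{34}\,T_{234}^{-1}\,T_{1234}\,(ba)^{-1},\\
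\gamma&=(abc)\,T_{345}\,T_{45}^{-1}\,(abc)^{-1}.
\end{aligned}
$$
By (6), $\alpha=a^2\cdot cba^2bc=c\,T_{123}\,c$. Reversing the first four points gives $T_{34}T_{234}^{-1}T_{1234}=a\,T_{234}\,a$. As $T_{234}=b^2\cdot cb^2c$ commutes with $b$, we obtain
$$\beta=ba^2b^{-1}\,T_{234}=ba^2b\cdot cb^2c.$$
Next, $T_{345}T_{45}^{-1}=cd^2c$, and the braid relations give $abcb^{-1}a^{-1}=c^{-1}b^{-1}abc$. Hence
$$\gamma=(ab)\,c^2d^2\,(ab)^{-1}=c^{-1}b^{-1}a^2bc\cdot d^2.$$
It follows that $\beta\gamma=ba^2b\cdot cba^2bc\cdot d^2$, and so $d\beta\gamma d^{-1}=ba^2b\cdot dcba^2bcd$. Together with (6), this proves
$$T_{12345}=\alpha\cdot(d\beta d^{-1})\cdot(d\gamma d^{-1}).\tag{8}$$

Each factor in (8) is a product of twists about nested curves. The enclosed points and the exponents are as follows.

| factor | points enclosed | exponents |
|---|---|---|
| $\alpha$ | $\{1,2\}\subset\{1,2,3\}\subset\{1,2,3,4\}$ | $1,\,-1,\,1$ |
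| $d\beta d^{-1}$ | $\{2,5\}\subset\{1,2,5\}\subset\{1,2,3,5\}$ | $1,\,-1,\,1$ |
| $d\gamma d^{-1}$ | $\{1,4\}\subset\{1,4,5\}$ | $-1,\,1$ |

Remove a small open disk around the point $2$. This leaves an annulus with four marked points, in which the same curves define three mapping classes. By (8), their product is $t_{\mathrm{out}}t_{\mathrm{in}}^{\,j}$ for some integer $j$, where $t_{\mathrm{out}}$ and $t_{\mathrm{in}}$ are the boundary twists. If we forget the marked points, the first two factors each become the twist about the core of the annulus, and the third becomes trivial. Thus $j=1$.

The double cover of this annulus is $P_4$. Let $e,e'$ lie over the inner boundary and $o,o'$ over the outer one, and let $v_1,v_2,v_3$ be the lifts of the three factors.

In each of the first two factors, the three curves enclose the inner boundary together with one, two and three marked points. Exactly two of these numbers are odd, so the lift is the identity on $e\cup e'$ as well as on $o\cup o'$. The preimages of the three curves are $y_i$, $x_i\cup x_i'$ and $y_i'$. The assertions about $y_i$ and $y'_i$ hold because an annulus with one branch point lifts to a pair of pants.

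The third factor is supported in a disk with three marked points, and its lift is as in Lemma 5. Finally, $t_{\mathrm{out}}t_{\mathrm{in}}$ lifts to the product of the four boundary twists. □

*Remark* 7. Relation (7) was suggested by the five points $0,1,\infty,z,1/(1-\bar z)$ on the sphere, which stay distinct as $z$ ranges over $\mathbb C\setminus\{0,1\}$. Moving two marked points along the diagonal and along the graph of a fixed-point-free map is an idea used by Kent and Leininger [11] for a different purpose.

## 4. Lefschetz fibrations over bases of large genus

Let $h=3p+q+1\geq3$ with $p,q\geq0$. We build a closed surface $F$ of genus $h$ from $h-1$ tori with holes.

Take $p$ copies of $P_4$ and $q$ copies of $P_2$. Call $e$ the incoming and $o$ the outgoing boundary of $P_4$, and label the two boundaries of $P_2$ in the same way. Arrange these pieces in a ring, gluing each outgoing boundary to the next incoming one. Then cap each of the $2p$ remaining curves $e',o'$ with a copy of $P_1$.

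Let $C$ be the product of the twists about the incoming boundaries of the copies of $P_4$, and let $C'$ be the corresponding product for the copies of $P_2$. All these curves are nonseparating in $F$. Let $S$ be the product of the twists about the boundaries of the $2p$ caps.

**Proposition 8.** *There are mapping classes $U_1,U_2,U_3,Z$ of $F$, with $Z$ commuting with every $U_i$, such that*
$$U_1U_2U_3=Z,\qquad Z^2=C^4\,(C')^4\,S,\tag{9}$$
$$U_i^{-2}=A_i\,S_i^{-1}\,Y_i^{-1}\,(Y_i')^{-1}\quad(i=1,2),\qquad U_3^{-2}=A_3\,S_3^{-1}.\tag{10}$$
*The curves in each expression in (10) are disjoint from one another and from the curves of $C,C',S$. Moreover:*

1. *each $A_i$ is a positive multitwist of length $4(h-1)$ about nonseparating curves;*
2. *$S_1,S_2,S_3$ are products of the twists about the boundaries of $q$, $q$ and $p+q$ disjoint one-holed tori, respectively;*
3. *$Y_1,Y_1',Y_2,Y_2'$ are conjugate to $C$.*

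*Proof.* Let $U_i$ act by $t_{x_i}^{-2}$ on each cap, by $u_i$ on each copy of $P_2$, and by $v_i$ on each copy of $P_4$. Mapping classes supported on different pieces commute. By Lemmas 4, 5 and 6, the product $Z=U_1U_2U_3$ is therefore $C^2(C')^2S$ times a copy of $\zeta^{-1}$ on each cap. It commutes with the $U_i$, and its square is as in (9).

The same lemmas give (10). Each of the $h-1$ pieces contributes four twists to $A_i$. The boundaries of one-holed tori in Lemmas 5 and 6 give the $S_i$. The curves $y_i$ in all copies of $P_4$ give $Y_i$, and the curves $y_i'$ give $Y_i'$.

It remains to prove (3), for which we may assume $p>0$. The curves of $C$ cut $F$ into a cyclic sequence of connected surfaces with two boundary components each. In each copy of $P_4$ with its caps, the curves $e$ and $y_i$ cobound a surface of genus one, while $e$ and $y_i'$ cobound a surface of genus two. Replacing every $e$ by the corresponding $y_i$, or every $e$ by the corresponding $y_i'$, thus leaves the cyclic sequence of genera unchanged. The resulting systems of curves are related by orientation-preserving diffeomorphisms. □

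We first use this to construct fibrations with explicit invariants.

**Theorem 9.** *Let $h=10q+1$ with $q\geq1$, and let $g\geq8$. There is a semistable symplectic Lefschetz fibration with fiber genus $h$, base genus $g$, three singular fibers and*
$$k=\tfrac{62}{5}(h-1)(g-7)\tag{11}$$
*critical points. All its vanishing cycles are nonseparating.*

*Proof.* Apply Proposition 8 with $p=3q$, and put $m=g-7$. In any group, $x^{2m}y^{2m}(xy)^{-2m}$ is a product of $m$ commutators; see [2] or [7, Section 2.2]. Take $x=U_1$ and $y=U_2$, so that $xy=ZU_3^{-1}$. After inverting, we find that
$$W=Z^{2m}\,U_3^{-2m}\,U_2^{-2m}\,U_1^{-2m}$$
is a product of $m$ commutators.

Expand $W$ using (9) and (10). There are seven negative factors: the $(-m)$-th powers of $S_1,S_2,S_3,Y_1,Y_1',Y_2,Y_2'$. We match each of them with a positive factor.

The multitwist $S$ comes from $6q$ disjoint one-holed tori, and $S_1,S_2,S_3$ come from $q$, $q$ and $4q$ such tori. Any two systems of the same number of disjoint one-holed tori in $F$ are related by an orientation-preserving diffeomorphism. Hence $S^m$ is a product of conjugates of $S_1^m$, $S_2^m$ and $S_3^m$. Similarly, the four copies of $C^m$ in $Z^{2m}$ are conjugate to the $m$-th powers of $Y_1,Y_1',Y_2,Y_2'$.

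The unmatched factors are the three positive multitwists
$$\big((C')^4A_3\big)^m,\qquad A_2^m,\qquad A_1^m.\tag{12}$$
The factors of a product can be reordered at the cost of conjugating them, and each matched pair then becomes one commutator. So a product of conjugates of the three elements (12) is a product of $m+7=g$ commutators. Their total length is
$$m\big(12(h-1)+4q\big)=124\,qm.$$
Lemma 1 completes the proof. □

For these fibrations,
$$k-6h(2g-2+D)=4q(g-232)-6(2g+1).$$
Thus (2) fails over every base of genus $g\geq233$, for all sufficiently large $q$.

To remove the congruence condition on $h$, and to put all critical points in one fiber, we pass to stable commutator length. For $h\geq3$ the mapping class group of $F$ is perfect. Write $\operatorname{cl}(x)$ for the least number of commutators with product $x$, and $\operatorname{scl}(x)=\lim_{k\to\infty}\operatorname{cl}(x^k)/k$.

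**Theorem 10.** *Let $t$ be the Dehn twist about a nonseparating curve on a closed surface of genus $h\geq19$. Then*
$$\operatorname{scl}(t)\leq\frac{5}{62(h-1)}.\tag{13}$$

*Proof.* By Bavard's duality theorem [2], $\operatorname{scl}(t)$ is the supremum of $|\varphi(t)|/2\delta$ over the homogeneous quasimorphisms $\varphi$ whose defect
$$\delta=\sup_{x,y}|\varphi(xy)-\varphi(x)-\varphi(y)|$$
is nonzero. Such a $\varphi$ is invariant under conjugation and additive on commuting elements. Let $\varphi_0=\varphi(t)$, and let $\varphi_1$ be the value of $\varphi$ on the twist about the boundary of a one-holed torus.

In Proposition 8 we have $U_1U_2=ZU_3^{-1}$, and $Z$ commutes with $U_3$. Hence
$$|\varphi(Z)-\varphi(U_1)-\varphi(U_2)-\varphi(U_3)|\leq\delta.$$
From (9) and (10),
$$\varphi(Z)=2(p+q)\varphi_0+p\,\varphi_1,$$
$$-\sum_{i=1}^3\varphi(U_i)=\big(6(h-1)-2p\big)\varphi_0-\tfrac12(p+3q)\varphi_1.$$
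Substituting $q=h-1-3p$ gives
$$\Big|\big(8(h-1)-6p\big)\varphi_0+\tfrac12\big(10p-3(h-1)\big)\varphi_1\Big|\leq\delta.\tag{14}$$

This holds for $p=0$ and for $p=\lfloor(h-1)/3\rfloor$. The expression inside the absolute value is affine in $p$, so (14) holds for all real $p$ in between.

For $h\geq19$ this interval contains $p=\frac3{10}(h-1)$. Indeed, for $h\geq21$ this follows from $\lfloor(h-1)/3\rfloor\geq(h-3)/3$, and for $h=19,20$ the floor equals $6$. At this value of $p$ the coefficient of $\varphi_1$ vanishes, and (14) becomes
$$\tfrac{31}{5}(h-1)\,|\varphi_0|\leq\delta.$$
This proves (13). □

**Corollary 11.** *Let $h\geq19$ and $0<\lambda<\frac{31}{5}(h-1)$. For every sufficiently large $g$ there is a semistable symplectic Lefschetz fibration of fiber genus $h$ and base genus $g$ with $D=1$ and*
$$k=N>\lambda\,(2g-2+D).$$
*Consequently, the least constant $c_h$ such that $k\leq c_h(2g-2+D)$ holds for all semistable symplectic Lefschetz fibrations of fiber genus $h$ satisfies*
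$$\tfrac{31}{5}(h-1)\leq c_h\leq 9h-3.\tag{15}$$
*In particular, (2) is false for every $h\geq32$.*

*Proof.* Put $k=\lceil2\lambda g\rceil$. By Theorem 10, $2\lambda\operatorname{scl}(t)<1$, so $\operatorname{cl}(t^k)\leq g$ for all large $g$. Apply Lemma 1 to $\tau_1=t^k$. The singular fiber is obtained by pinching $k$ parallel nonseparating curves, so it has $k$ components.

This proves the first assertion and the lower bound in (15). The upper bound follows from (1) and (5). Finally, $\frac{31}{5}(h-1)>6h$ exactly when $h>31$. □

*Remark* 12. Since $D=1$ and $k=N$ in these examples, they limit the coefficient of the base genus whatever the coefficient of $D$ may be. For $h\geq19$, the factor $18h-6$ multiplying $g-1$ in inequalities (6), (10) and (11) of [6] cannot be replaced by anything smaller than $\frac{62}{5}(h-1)$.

## 5. Final comments

Corollaries 3 and 11 show that, for $h\geq32$, the optimal symplectic Szpiro constant over arbitrary bases is strictly larger than the optimal constant for pencils. By Proposition 2, every counterexample to (2) has $K_f^2<0$. None of them is holomorphic, since they also violate Beauville's inequality.

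Gauge theory enters this paper only through the cited upper bounds, namely (1) and the inequality of Stipsicz. The lower bounds rest on the braid identities (7) and (8).

The value of $c_h$ within the range (15) remains open. We also do not know whether (2) can fail for $2\leq g\leq232$, or for $h\leq31$.
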